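\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bS}{\mathbb S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\lea}{\lesssim}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title[Strichartz estimates and NLS on the four-sphere]{Sharp endpoint Strichartz estimate, critical well-posedness, and global regularity for NLS on the four-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scale-invariant $L^4$-Strichartz estimate fails on $\bS^4$, and this has kept the four-sphere outside the theory of the energy-critical nonlinear Schr\"odinger equation (NLS). Starting from Demeter's theorem on the $\Lambda(4)$ constant of the squares, we determine the exact loss, show that it disappears on polynomially short time intervals, and prove a bilinear estimate at the energy regularity. We deduce that the cubic NLS is locally well-posed, with a smooth flow, in $H^1(\bS^4)$ with a logarithmic weight of order $\alpha$ if and only if $\alpha\ge\frac12$. We also prove that the defocusing NLS with nonlinearity $|u|^2u/\log(e+|u|^2)$ has a global smooth solution for every smooth datum, with no assumption of size or symmetry. For the pure cubic equation global regularity remains open; we show that a blow-up with small energy would have to be far faster than the self-similar rate.
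\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\bS^4$ be the standard four-sphere. We consider the cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{cubic}
iu_t+\Delta u=\pm|u|^2u,\qquad u(0)=u_0,
\end{equation}
and, more generally, for a smooth real function $h$ on $[0,\infty)$,
\begin{equation}\label{nls}
iu_t+\Delta u=\cN(u),\qquad \cN(z)=h(|z|^2)z,\qquad u(0)=u_0.
\end{equation}
Smooth solutions conserve the mass $\|u\|_{L^2}^2$ and the energy
\[
\frac12\int_{\bS^4}\Big(|\nabla u|^2+\int_0^{|u|^2}h(s)\,ds\Big)dx.
\]
In four dimensions, \eqref{cubic} is energy-critical.

On lower-dimensional spheres the global theory is well developed; see Table~\ref{tab}. Deng, Zhang and Zhao \cite{DZZ} proved small-data global well-posedness for the cubic NLS on $\R\times\bS^3$, and singled out $\bS^4$ as a case that existing methods do not reach. The obstruction was found by Burq, G\'erard and Tzvetkov \cite{BGT04}: at frequency $N$, the $L^4$-Strichartz estimate on $\bS^4$ holds with constant $N^{1/2+\varepsilon}$, but not with the scale-invariant constant $N^{1/2}$. Thus \eqref{cubic} is locally well-posed in $H^s$ for $s>1$ \cite{BGT052}, while no iteration scheme can work in $H^1$. G\'erard and Pierfelice \cite{GP} obtained global solutions on $\bS^4$ for Hartree nonlinearities with any positive order of smoothing, and treated quadratic nonlinearities with zonal data.

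The loss is arithmetic. At a pole, a zonal solution is an arbitrary trigonometric polynomial with square frequencies. Bourgain \cite{Bou89} raised the question of the $L^4$ norm of such polynomials. Very recently Lewko \cite{Lew} proved a polylogarithmic bound, and Demeter \cite{Dem} proved the sharp bound $(\log N)^{1/4}$; see also \cite{FM}.

The goal of this paper is to build a nonlinear theory on $\bS^4$ from this result. A bound on the whole period is not enough, and three further steps are needed. First, we localize it in time. The squares omit half of the residue classes modulo each odd prime, so by an inequality of Montgomery \cite{Mon}, concentration on one interval is repeated on its rational translates. Second, the usual gain in the high--low bilinear estimate, which is what permits the passage to critical function spaces in \cite{HTT11,Her13,DZZ}, is not available here. We replace it by the fact that one solution cannot saturate the estimate on many disjoint time intervals. Third, we show that on intervals of logarithmic length the loss occurs only where the amplitude of the solution is at least a power of its frequency. A logarithm of the amplitude can then cancel a logarithm of the frequency. These intervals are summed as in the work of Herr and Kwak \cite{HK24} on $\T^2$.

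\subsection{Statement of main results}
Let $\Pi_k$ be the projector onto spherical harmonics of degree $k$. Put $P_1=\Pi_0+\Pi_1$, and $P_N=\sum_{N/2<k\le N}\Pi_k$ for dyadic $N\ge2$. For a time interval $I$ with $|I|\le1$, define
\[
\kappa_I(N)=1+\frac{\log N}{\log(2/|I|)}.
\]

\begin{theorem}[Sharp endpoint Strichartz estimate]\label{thm1}
We have
\[
\|e^{it\Delta}P_Nf\|_{L^4(I\times\bS^4)}\lea\kappa_I(N)^{\frac14}N^{\frac12}\|f\|_{L^2}.
\]
Conversely, for each $N\ge2$ there is $f=P_Nf\ne0$ such that, for $0<T\le1$,
\begin{equation}\label{lower}
\|e^{it\Delta}f\|_{L^4([0,T]\times\bS^4)}\gtrsim(T\log N)^{\frac14}N^{\frac12}\|f\|_{L^2}.
\end{equation}
\end{theorem}

\begin{remark}
The loss is therefore exactly $(\log N)^{1/4}$ on a fixed interval, and there is no loss when $|I|\le N^{-c}$ for a fixed $c>0$. The upper bound for $|I|=1$ is an immediate consequence of \cite{Dem} and the argument of \cite{BGT04}.
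\end{remark}

\begin{theorem}[Bilinear Strichartz estimate]\label{thm2}
We have
\[
\|e^{it\Delta}f\cdot e^{it\Delta}P_{\le K}g\|_{L^2(I\times\bS^4)}\lea\kappa_I(K)^{\frac12}\|f\|_{L^2}\|g\|_{H^1}.
\]
\end{theorem}

The form of this estimate needed for the nonlinear problem is Proposition~\ref{bil}. It determines the threshold for the local theory of \eqref{cubic} in the scale
\[
\|f\|_{H^{1,\alpha}}^2=\sum_{k\ge0}(1+k)^2\log^{2\alpha}(2+k)\|\Pi_kf\|_{L^2}^2.
\]

\begin{theorem}[Sharp well-posedness]\label{thm3}
Let $\alpha\ge\frac12$, $R\ge1$ and $T=\exp(-C_\alpha R^2)$. If $\|u_0\|_{H^{1,\alpha}}<R$, then \eqref{cubic} has a unique solution in $C([0,T);H^{1,\alpha})\cap X^\alpha([0,T))$, and the flow map is real-analytic.

If $0\le\alpha<\frac12$ and $T>0$, there is no $C^3$ solution map from a neighborhood of $0$ in $H^{1,\alpha}$ to $C([0,T];H^{1,\alpha})$ that sends $0$ to $0$.
\end{theorem}

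The space $X^\alpha$ is defined in Section~\ref{s:lwp}. Our main global result is the following. Primes denote real derivatives on $\mathbb C=\R^2$.

\begin{theorem}[Large-data global regularity]\label{thm4}
Suppose that $h\ge0$, that $\cN'''$ is bounded, and that
\begin{equation}\label{growth}
|\cN'(z)|=o\Big(|z|^2\,\frac{\log\log|z|}{\log|z|}\Big)\qquad\text{as }|z|\to\infty.
\end{equation}
Then for every integer $m\ge3$ and every $u_0\in H^m(\bS^4)$, equation \eqref{nls} has a unique solution $u\in C(\R;H^m)$. It satisfies $\|u(t)\|_{H^2}\le\exp(Ce^{C|t|})$, where $C$ depends on $h$ and $u_0$.
\end{theorem}

\begin{remark}
The theorem covers $\cN(u)=|u|^2u/\log(e+|u|^2)$, as well as $(1+|u|^2)^\beta u$ for every $\beta<1$. We know of no earlier large-data result on $\bS^4$ for a local nonlinearity of growth $|u|^{3-o(1)}$.
\end{remark}

We do not prove global regularity for \eqref{cubic} itself, even for small energy. For that equation the method gives the following bound, to be compared with the self-similar rate $(T-t)^{-1/2}$.

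\begin{theorem}[Blow-up rate]\label{thm5}
There are $c,A_0>0$ with the following property. If a smooth solution of \eqref{cubic} has a finite maximal time $T$ and $\sup_{t<T}\|u(t)\|_{H^1}\le A\le A_0$, then $\|u(t)\|_{H^2}\ge(T-t)^{-c/A^2}$ for all $t$ close to $T$.
\end{theorem}

\begin{table}[htbp]
\centering
\caption{Global theory for the defocusing NLS on spheres}\label{tab}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Geometry}&\textbf{Nonlinearity}&\textbf{Reference}\\ \hline
$\bS^2$&polynomial&Burq--G\'erard--Tzvetkov \cite{BGT04}\\ \hline
$\bS^3$&sub-quintic&Burq--G\'erard--Tzvetkov \cite{BGT052}\\ \hline
$\bS^3$&quintic&Herr \cite{Her13}, Pausader--Tzvetkov--Wang \cite{PTW}\\ \hline
$\bS^4$&Hartree&G\'erard--Pierfelice \cite{GP}\\ \hline
$\bS^4$&$|u|^2u/\log(e+|u|^2)$&\emph{Theorem~\ref{thm4}}\\ \hline
$\bS^4$&cubic&\emph{Open}\\ \hline
\end{tabular}
\end{table}

\subsection{Organization of the paper}
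Section~\ref{s:pre} collects facts on spherical harmonics and function spaces. Section~\ref{s:sums} contains the arithmetic. Theorems~\ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections~\ref{s:str}, \ref{s:bil} and \ref{s:lwp}, and Theorems~\ref{thm4} and \ref{thm5} in Section~\ref{s:glob}. Section~\ref{s:open} describes what is missing for the cubic equation.

\subsection{Notation}
We write $A\lea B$ for $A\le CB$, and $A\sim B$ if also $B\lea A$. The letters $K,M,N$ denote dyadic integers, and $u_N=P_Nu$. A function has \emph{degree at most} $d$ if it is a sum of harmonics of degree at most $d$. We put $e(s)=e^{2\pi is}$. All time intervals have length at most $1$.

Fix a Schwartz function $\psi$ with Fourier support in $[-1,1]$ and $|\psi|\ge1$ on $[0,1]$. For an interval $J$ with left endpoint $t_0$, let $\psi_J(t)=\psi((t-t_0)/|J|)$. By summing over translates, an integral bound valid on all intervals of length $|J|$ also holds on $\R$ with the weight $|\psi_J|^2$ or $|\psi_J|^4$.

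\section{Preliminaries}\label{s:pre}

\subsection{Spherical harmonics}
Harmonics of degree $k$ have eigenvalue $\lambda_k=k(k+3)$ for $-\Delta$. If $f,g$ are harmonics of degrees $k,l$, then
\begin{align}
\|f\|_{L^p}&\lea(1+k)^{\sigma(p)}\|f\|_{L^2},\qquad \sigma(\tfrac{20}7)=\tfrac9{40},\quad\sigma(\tfrac{10}3)=\tfrac3{10},\quad\sigma(4)=\tfrac12,\label{sogge}\\
\|fg\|_{L^2}&\lea(1+\min(k,l))\|f\|_{L^2}\|g\|_{L^2},\label{bgt}\\
\int_{B(x,r)}|f|^2&\lea r\|f\|_{L^2}^2\qquad(r>0).\label{ball}
\end{align}
See \cite{Sog88}, \cite{BGT052} and \cite{Sog16}, respectively. The kernel of $\Pi_k$ is real, satisfies $\Pi_k(x,y)\sim k^3$ for $d(x,y)\le c/k$, and obeys \cite[Theorem 7.32.2]{Sze}
\begin{equation}\label{kernel}
|\Pi_k(x,y)|\lea k^3\sum_\pm\big(1+k\,d(x,\pm y)\big)^{-\frac32}\qquad(k\ge1).
\end{equation}
In particular we have Bernstein's inequality $\sum_{M\le K}\|g_M\|_{L^\infty}\lea K\|g\|_{H^1}$.

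The product of harmonics of degrees $k$ and $l$ contains only degrees between $|k-l|$ and $k+l$. Hence
\begin{equation}\label{orth}
\Big\|\sum_Nf_N\,g^{(N)}\Big\|_{L^2}^2\lea\sum_N\|f_N\,g^{(N)}\|_{L^2}^2\qquad\text{if each $g^{(N)}$ has degree at most $N/8$.}
\end{equation}
Let $Z_1,\dots,Z_{10}$ be the rotation fields, so that $\Delta=\sum_{j=1}^{10}Z_j^2$, and let $Z_0$ be the identity. These operators commute with every $\Pi_k$. We write $Z$ for any one of them.

\subsection{Function spaces}
We use the spaces of Koch and Tataru \cite{KT05} on $I=[t_0,t_1)$. A $U^p(H^s)$-atom is a finite sum $\sum_i\one_{I_i}(t)e^{it\Delta}f_i$, with disjoint intervals $I_i=[a_i,b_i)\subset I$ and $\sum_i\|f_i\|_{H^s}^p\le1$. The space $U^p(H^s)$ is the associated atomic space, and $U_s=U^2(H^s)$. The space $V$ consists of the right-continuous $v:I\to L^2$ such that $e^{-it\Delta}v$ has finite $2$-variation. Its norm is this variation plus $\|v\|_{L^\infty L^2}$.

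For $p>2$ we have $U_0\subset V\subset U^p(L^2)$. The Duhamel term $\cI(G)=\int_{t_0}^te^{i(t-s)\Delta}G(s)\,ds$ satisfies, for $G\in L^1L^2$,
\begin{equation}\label{dual}
\|\cI(G)\|_{U_0}\lea\sup_{\|v\|_V\le1}\Big|\int_I\int_{\bS^4}G\bar v\Big|.
\end{equation}
See \cite{HHK,HTT11}. Also $\|u\|_{U_1}\sim\sum_{j=0}^{10}\|Z_ju\|_{U_0}$. The constants do not depend on $I$.

\begin{lemma}\label{transfer}
Let $\mathcal B:L^2\times P_{\le K}L^2\to L^2$ be bounded and bilinear. For $g=P_{\le K}g$ with $\|g\|_{H^1}=1$, put
\[
\omega(J)=\sup_{\|f\|_{L^2}=1}\|\mathcal B(e^{it\Delta}f,e^{it\Delta}g)\|_{L^2(J\times\bS^4)}^2.
\]
Suppose that for every such $g$ and all disjoint intervals $I_1,\dots,I_n\subset I$,
\begin{equation}\label{many}
\sum_{i=1}^n\omega(I_i)\le D\,n^{\frac{47}{48}}.
\end{equation}
Then $\|\mathcal B(w,u)\|_{L^2(I\times\bS^4)}\lea D^{1/2}\|w\|_V\|u\|_{U_1}$ whenever $u$ has degree at most $K$.
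\end{lemma}

\begin{proof}
Apply \eqref{many} to the $j$ largest of the numbers $\omega(I_i)$. The $j$-th largest is then at most $Dj^{-1/48}$, so $\|\omega(I_i)\|_{\ell^{49}}\lea D$. By H\"older's inequality, $\|\mathcal B(w,e^{it\Delta}g)\|_{L^2}^2\lea D$ for every $U^p(L^2)$-atom $w$, where $p=49/24>2$. This proves the claim for $w\in V$ and free solutions $u$. Summing squares over the steps extends it to atoms $u$, and hence to $U_1$.
\end{proof}

\section{Exponential sums with square frequencies}\label{s:sums}

Let $F(s)=\sum_{1\le n\le N}a_ne(n^2s)$, and write $\|a\|$ for the $\ell^2$ norm.

\begin{lemma}[Demeter \cite{Dem}]\label{demeter}
We have $\int_0^1|F|^4\lea(1+\log N)\|a\|^4$.
\end{lemma}

Since the result is very recent, we include a proof. The idea is Demeter's: weight each solution according to how the prime powers are shared between the factors of a difference of squares.

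\begin{proof}
By the Littlewood--Paley inequality we may assume that $a$ is supported in $[X,1.1X]$, $1\le X\le N$. We may also assume $a\ge0$. For a nonzero rational $y=y_1/y_2$ in lowest terms, let
\[
\hgt(y)=\log|y_1y_2|=\sum_p|v_p(y)|\log p.
\]
The kernel $\frac12(|j+j'|-|j-j'|)=\operatorname{sgn}(jj')\min(|j|,|j'|)$ is positive semidefinite on $\mathbb Z$. Hence so is the kernel $\frac12(\hgt(yy')-\hgt(y/y'))$ on $\mathbb Q^\times$.

For a solution of $b^2-c^2=d^2-f^2\ne0$, let $W(b,c,d,f)$ be the value of the latter kernel at $y=\frac{b+c}{b-c}$, $y'=\frac{d+f}{d-f}$. Summing over the common value of the two differences gives
\begin{equation}\label{psd}
\sum W(b,c,d,f)\,a_ba_ca_da_f\ge0.
\end{equation}
With $r=\frac{b+c}{d-f}$ and $s=\frac{b+c}{d+f}$ we have $yy'=r^2$ and $y/y'=s^2$. Thus $W(b,c,d,f)=\hgt(r)-\hgt(s)$.

If $b\ne d$, then $(b,d,c,f)$ is also a solution, and its parameters are
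\[
r'=\frac{b+d}{c-f}=\frac{s+1}{s-1},\qquad s'=\frac{b+d}{c+f}=\frac{r+1}{r-1}.
\]
For rational $z\ne0,\pm1$, the difference $\hgt(\frac{z+1}{z-1})-\hgt(z)$ equals $\log|z-1/z|$ or $\log|z-1/z|-\log4$. Since $|r|\ge20$ and $|s-1/s|\le\frac15$,
\[
W(b,c,d,f)+W(b,d,c,f)\le\log\frac{4|s-1/s|}{|r-1/r|}\le-1.
\]
If $b=d$, then $c=f$ and $W\le2\log(2X)$. By \eqref{psd}, the solutions with $b\ne c$ and $b\ne d$ contribute at most $4\log(2X)\|a\|^4$ to $\int_0^1|F|^4$. The others contribute at most $2\|a\|^4$.
\end{proof}

\begin{lemma}\label{amplify}
For every interval $I$, we have $\log(2/|I|)\int_I|F|^4\lea\int_0^1|F|^4$.
\end{lemma}

\begin{proof}
The frequencies of $F$ omit $(p-1)/2$ classes modulo each odd prime $p$. For odd squarefree $q$, Montgomery's inequality \cite{Mon} states that
\[
\sum_{\substack{j\bmod q\\(j,q)=1}}|F(s+j/q)|^2\ge|F(s)|^2\prod_{p\mid q}\frac{p-1}{p+1}.
\]
By Cauchy--Schwarz, the corresponding sum of fourth powers is at least $\gamma(q)|F(s)|^4$, where $\gamma(q)=\prod_{p\mid q}(p-1)/(p+1)^2$. Since $\gamma(p)=1/p+O(p^{-2})$, the sum of $\gamma(q)$ over odd squarefree $q\le Q$ is $\sim\log(2Q)$. For $Q=|I|^{-1/2}$, the intervals $I+j/q$ with $q\le Q$ do not overlap modulo $1$. Integrate over $s\in I$ and sum over $q$.
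\end{proof}

Now write $F_a(t)=\sum_ka_ke^{-i\lambda_kt}$. Since $4\lambda_k+9=(2k+3)^2$, the two lemmas give
\begin{equation}\label{time}
\int_I|F_a|^4\,dt\lea\kappa_I(N)\|a\|^4\qquad\text{if $a$ is supported in $[0,N]$.}
\end{equation}
When two sums have very different frequencies, there is a power gain in the length of the interval.

\begin{lemma}\label{far}
Let $a$ be supported in $(N/2,N]$ and $b$ in $[0,\min(K,N^{2/3}/8)]$. If $|J|=\tau$ and $\ell=1+\log K$, then
\[
\int_J|F_aF_b|^2\,dt\lea\big(\tau^{\frac1{13}}+(\tau\ell)^{\frac13}+(\tau\ell)^{\frac12}\big)\|a\|^2\|b\|^2.
\]
\end{lemma}

\begin{proof}
Normalize $\|a\|=\|b\|=1$. We use the standard bound
\begin{equation}\label{ls}
\int_J\Big|\sum_jc_je^{i\xi_jt}\Big|^2dt\lea(|J|+\delta^{-1})\|c\|^2\qquad\text{for $\delta$-separated real numbers $\xi_j$.}
\end{equation}
We first show that if $b$ is also supported in $[1/\tau,\infty)$, then
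\begin{equation}\label{far1}
\int_\R|\psi_JF_aF_b|^2\,dt\lea(\tau\ell)^{\frac13}+(\tau\ell)^{\frac12}.
\end{equation}
Here $1/\tau\le N^{2/3}$, so we may assume that $N$ is large. The frequencies of $\psi_JF_b$ are $O(N^{4/3})$. If we cut $a$ into blocks of $\lceil N^{1/3}\rceil$ consecutive integers, the resulting products are almost orthogonal. We may therefore suppose that $a$ lies in one block, starting at $k_0>N/2$.

The frequencies of $|F_a|^2$ are
\[
\lambda_k-\lambda_{k'}=j(k+k'+3)=j(2k_0+3)+O(N^{2/3}),\qquad j=k-k'.
\]
Those with different $j$ are $N/2$-separated, and those with the same $j\ne0$ are $2|j|$-separated. For $1\le H\le1/\tau$, write $|F_a|^2=G_1+G_2$, where $G_1$ contains the terms with $|j|<H$. Then $|G_1|\lea H$. By \eqref{ls},
\[
\int|\psi_JG_2|^2\lea H^{-1},\qquad\int|\psi_JF_b|^2\lea\tau.
\]
By \eqref{time}, $\int|\psi_J|^2|F_b|^4\lea\ell$. Thus the left side of \eqref{far1} is $\lea H\tau+(\ell/H)^{1/2}$. The choice $H=\min(\tau^{-1},\tau^{-2/3}\ell^{1/3})$ proves \eqref{far1}.

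In general we split $b=(b_l)$ into three parts. The part $l\ge1/\tau$ has just been treated. For $\tau^{-1/4}\le l<1/\tau$, enlarge $J$ to length $\tau^{1/4}$ and apply \eqref{far1} with $K\sim1/\tau$. This gives $O(\tau^{1/13})$. For $l<\tau^{-1/4}$, use $|F_b|^2\lea\tau^{-1/4}$ and $\int_J|F_a|^2\lea\min(N\tau,\tau+1/N)\lea\tau^{1/2}$.
\end{proof}

\section{Sharp Strichartz estimate on $\bS^4$: Proof of Theorem \ref{thm1}}\label{s:str}

Let $p\in\{\frac{20}7,\frac{10}3,4\}$. Apply \eqref{time} at each point $x$, with $a_k=\Pi_kf_N(x)$. H\"older's inequality in time, Minkowski's inequality and \eqref{sogge} give
\[
\|e^{it\Delta}f_N\|_{L^p(I\times\bS^4)}\lea\kappa_I(N)^{\frac14}\Big\|\Big(\sum_k|\Pi_kf_N|^2\Big)^{\frac12}\Big\|_{L^p}\lea\kappa_I(N)^{\frac14}N^{\sigma(p)}\|f\|_{L^2}.
\]
The case $p=4$ is the upper bound in the theorem. Since $V\subset U^p(L^2)$, we also obtain
\begin{equation}\label{LpV}
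\|w_N\|_{L^p(I\times\bS^4)}\lea(1+\log N)^{\frac14}N^{\sigma(p)}\|w_N\|_V.
\end{equation}

For the lower bound take $f=\sum_{N/2<k\le N}\Pi_k(\cdot,x_0)$ and $v=e^{it\Delta}f$, so that $\|f\|_{L^2}\sim N^2$. Let $d(x,x_0)\le c/N$. The coefficients of $v(\cdot,x)$ are positive and $\sim N^3$, so $|v(t,x)|\gtrsim N^4$ for $|t|\le cN^{-2}$. By Lemma~\ref{amplify}, the mean of $|v(\cdot,x)|^4$ over a period is $\gtrsim N^{14}\log N$.

This function of $t$ is even and has nonnegative Fourier coefficients. Testing it against $(1-|t|/T)_+$, whose Fourier transform is nonnegative, gives $\int_0^T|v(t,x)|^4dt\gtrsim TN^{14}\log N$. Integration over $d(x,x_0)\le c/N$ proves \eqref{lower}. \qed

\section{Bilinear Strichartz estimate: Proof of Theorem \ref{thm2}}\label{s:bil}

We decompose a product as $wu=\cT(w,u)+\cR(w,u)$, where
\[
\cT(w,u)=\sum_{8M\le N^{2/3}}w_Nu_M,\qquad\cR(w,u)=\sum_{8M>N^{2/3}}w_Nu_M.
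\]
Theorem~\ref{thm2} is contained in the following proposition.

\begin{proposition}\label{bil}
If $u$ has degree at most $K$, then
\begin{align}
\|\cT(w,u)\|_{L^2(I\times\bS^4)}&\lea(1+|I|\log K)^{\frac14}\|w\|_V\|u\|_{U_1},\label{T}\\
\|\cR(w,u)\|_{L^2(I\times\bS^4)}&\lea\kappa_I(K)^{\frac12}\|w\|_V\|u\|_{U_1}.\label{R}
\end{align}
In particular,
\begin{equation}\label{full}
\|wu\|_{L^2(I\times\bS^4)}\lea\kappa_I(K)^{\frac12}\|w\|_V\|u\|_{U_1}.
\end{equation}
\end{proposition}

To sum the dyadic pieces of $u$ in $\ell^2$, we need a Littlewood--Paley inequality that respects a family of time intervals.

\begin{lemma}\label{LP}
Let $I_1,\dots,I_n$ be disjoint intervals, and let $0\le\Phi_M\in L^4\cap L^8(\R)$. There are numbers $\beta_{i,M}$, depending only on $I_i$, $M$ and $\Phi_M$, such that
\begin{equation}\label{beta}
\|\beta_{i,M}\|_{\ell^8_i}\lea\|\Phi_M\|_{L^4}+M^{-\frac14}\|\Phi_M\|_{L^8},
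\end{equation}
and the following holds. If $|\phi_M|\le\Phi_M$ and $\phi_M$ has Fourier support in $\{M^2/8\le|\xi|\le8M^2\}$, then for every finite set $\mathcal M$,
\[
\Big\|\sum_{M\in\mathcal M}\phi_M\Big\|_{L^4(I_i)}^2\lea\sum_{M\in\mathcal M}\beta_{i,M}^2.
\]
\end{lemma}

\begin{proof}
Take a Schwartz function $\zeta\ge0$ with integral $1$ and Fourier support in $[-\frac1{16},\frac1{16}]$. Put $\chi_{i,M}=\one_{I_i}*M^2\zeta(M^2\cdot)$ and $r_{i,M}=|\one_{I_i}-\chi_{i,M}|$. Then $\sum_i\chi_{i,M}\le1$, $\sum_ir_{i,M}\le2$, and $\|r_{i,M}\|_{L^2}\lea M^{-1}$. Define
\[
\beta_{i,M}=\|\chi_{i,M}\Phi_M\|_{L^4}+M^{\frac12}\|r_{i,M}\Phi_M\|_{L^2}+M^{-\frac14}\|r_{i,M}\Phi_M\|_{L^8}.
\]
By Cauchy--Schwarz, the fourth power of the middle term is $\lea\int r_{i,M}^2\Phi_M^4$. Summing over $i$ gives \eqref{beta}.

The functions $\chi_{i,M}\phi_M$ have frequencies of size $\sim M^2$, so the usual Littlewood--Paley inequality handles their sum. The remainders are bounded by $r_{i,M}\Phi_M$. For $M'\le M$, interpolation gives
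\[
\|r_{i,M}\Phi_M\cdot r_{i,M'}\Phi_{M'}\|_{L^2}\le\|r_{i,M}\Phi_M\|_{L^{8/3}}\|r_{i,M'}\Phi_{M'}\|_{L^8}\le(M'/M)^{\frac14}\beta_{i,M}\beta_{i,M'}.
\]
Expand the square of their sum and apply Schur's test.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bil}]
We verify \eqref{many} separately for three parts of the product. Let $u=e^{it\Delta}g$, where $g=P_{\le K}g$ and $\|g\|_{H^1}=1$. Let $w=e^{it\Delta}f$, and write $\kappa=\kappa_I(K)$.

\textbf{Case 1: $8M\le N^{2/3}$.} By \eqref{orth} we may fix $N$. Apply Lemma~\ref{far} at each point $x$, and integrate using
\[
\int_{\bS^4}\sum_k|\Pi_kf_N|^2\sum_l|\Pi_lg|^2\,dx\lea\|f_N\|_{L^2}^2,
\]
which follows from \eqref{bgt}. For $J\subset I$ we obtain
\[
\omega(J)\lea(|J|/|I|)^{\frac1{13}}(1+|I|\log K)^{\frac12}.
\]
Hence $\sum_i\omega(I_i)\lea n^{12/13}(1+|I|\log K)^{1/2}$, and \eqref{T} follows.

In the other two cases $N\lea K^{3/2}$, so $\kappa_I(N)\lea\kappa$.

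\textbf{Case 2: $8M>N$.} By H\"older's inequality and Theorem~\ref{thm1},
\[
\|w_Nu_M\|_{L^2(J\times\bS^4)}\lea\kappa^{\frac14}(N/M)^{\frac12}\|f_N\|_{L^2}\cdot M^{\frac12}\|u_M\|_{L^4(J\times\bS^4)}.
\]
Schur's test gives $\omega(J)\lea\kappa^{1/2}\sum_MM\|u_M\|_{L^4(J\times\bS^4)}^2$. By Cauchy--Schwarz in $i$ and Theorem~\ref{thm1} again, $\sum_i\omega(I_i)\lea\kappa n^{1/2}$.

\textbf{Case 3: $N^{2/3}<8M\le N$.} By \eqref{orth}, for each $i$ the supremum $\omega(I_i)$ is attained, up to a constant, by a unit vector $f^i$ with a single dyadic frequency $N_i$. The terms with $M\le4|I|^{-1/2}$ contribute $O(|I_i|/|I|)$ by Bernstein's inequality. Let $\mathcal M_i$ be the set of remaining frequencies $M$ that are paired with $N_i$.

Put $d\mu_i=\sum_k|\Pi_kf^i|^2dx$. By \eqref{ball},
\begin{equation}\label{frost}
\mu_i(B(x,r))\lea r.
\end{equation}
H\"older's inequality in time and \eqref{time} give
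\[
\omega(I_i)\lea\frac{|I_i|}{|I|}+\kappa^{\frac12}\int_{\bS^4}\Big\|\sum_{M\in\mathcal M_i}\psi_Iu_M(\cdot,x)\Big\|_{L^4(I_i)}^2d\mu_i(x).
\]
For each $M$, cover $\bS^4$ by balls $B$ of radius $1/M$ whose doubles have bounded overlap. Let $\beta_{i,M,B}$ be the numbers that Lemma~\ref{LP} attaches to $\Phi_{M,B}(t)=|\psi_I(t)|\sup_B|u_M(t)|$. The Fourier support condition of that lemma holds because $M>4|I|^{-1/2}$. With $m(B)=\|\mu_i(B)\|_{\ell^{4/3}_i}$, we obtain
\begin{equation}\label{sumi}
\sum_i\omega(I_i)\lea1+\kappa^{\frac12}\sum_{M,B}\sum_i\mu_i(B)\beta_{i,M,B}^2\le1+\kappa^{\frac12}\sum_{M,B}m(B)\|\beta_{i,M,B}\|_{\ell^8_i}^2.
\end{equation}

Let $Z^\gamma$ denote a product of $|\gamma|$ rotation fields. The rescaled Sobolev inequality gives
\[
\sup_B|u_M|^2\lea\sum_{|\gamma|\le3}M^4\int_{2B}|M^{-|\gamma|}Z^\gamma u_M|^2dx.
\]
Insert this in \eqref{beta} and use Minkowski's inequality. Bernstein's inequality in time reduces the $L^8_t$ norm to the $L^4_t$ norm, to which \eqref{time} applies. Thus
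\begin{equation}\label{weighted}
\sum_Bm(B)\|\beta_{i,M,B}\|_{\ell^8_i}^2\lea\kappa^{\frac12}\sum_{|\gamma|\le3}\sum_l\int_{\bS^4}|M^{-|\gamma|}Z^\gamma\Pi_lg_M|^2\,W_M\,dx,
\end{equation}
where $W_M=M^4\sum_Bm(B)\one_{2B}$.

By \eqref{frost} we have $m(B)\lea n^{3/4}/M$, and trivially $m(B)\le\sum_i\mu_i(B)$. Using \eqref{frost} once more, for $\rho\ge1$,
\[
\int_{B(x,\rho/M)}W_M\lea M^{-1}\min(n^{\frac34}\rho^4,n\rho)\le M^{-1}n^{\frac{47}{48}}\rho^{\frac54}.
\]
Since $\frac54<\frac32$, the kernel bound \eqref{kernel} yields, for $M/2<l\le M$,
\[
\sup_x\int|\Pi_l(x,y)|W_M(y)\,dy\lea M^2n^{\frac{47}{48}}.
\]
By Schur's test this bounds the norm of $W_M^{1/2}\Pi_lW_M^{1/2}$ on $L^2$. Hence $\int|\phi|^2W_M\lea M^2n^{47/48}\|\phi\|_{L^2}^2$ for every harmonic $\phi$ of degree $l$. The right side of \eqref{weighted} is therefore $\lea\kappa^{1/2}n^{47/48}M^2\|g_M\|_{L^2}^2$. Summing in \eqref{sumi} gives $\sum_i\omega(I_i)\lea\kappa n^{47/48}$.

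Cases 2 and 3 prove \eqref{R}. Finally, \eqref{full} follows because $1+|I|\log K\lea\kappa_I(K)$.
\end{proof}

\section{Well-posedness of the cubic NLS: Proof of Theorem \ref{thm3}}\label{s:lwp}

We group the frequencies according to the size of their logarithm. For $n\ge0$ put
\[
K_n=2^{2^n},\qquad S_n=P_{\le K_n},\qquad Q_n=S_n-S_{n-1},\qquad S_{-1}=0,
\]
and define
\[
\|u\|_{X^\alpha(I)}^2=\sum_{n\ge0}2^{2\alpha n}\|Q_nu\|_{U_1}^2.
\]
Then $\|u\|_{L^\infty H^{1,\alpha}}\lea\|u\|_{X^\alpha}$ and $\|e^{it\Delta}f\|_{X^\alpha}\sim\|f\|_{H^{1,\alpha}}$.

In this section and the next, $L=1/|I|$ and $\varepsilon=(\log2L)^{-1/2}$. Let $n_0$ be the largest $n$ with $K_n\le L^{1/4}$, or $-1$ if there is none. Then
\begin{equation}\label{n0}
2^{-n_0}\sim\varepsilon^2,\qquad\kappa_I(K_n)\lea2^n\varepsilon^2\quad\text{for }n\ge\max(n_0,0).
\end{equation}

\begin{lemma}\label{small}
If $w=Q_mw$ for some $m$, then $\|wu\|_{L^2(I\times\bS^4)}\lea\varepsilon\|w\|_V\|u\|_{X^{1/2}}$.
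\end{lemma}

\begin{proof}
Normalize both norms to $1$, so that $\|Q_nu\|_{U_1}\le2^{-n/2}$. By Bernstein's inequality, $\|wS_{n_0}u\|_{L^2}\lea L^{-1/4}\lea\varepsilon$. It remains to sum over $n>n_0$.

If $n\ge m+3$, then $K_m\le K_{n-1}^{1/4}$, and \eqref{LpV} gives
\[
\|wQ_nu\|_{L^2}\le\|w\|_{L^4}\|Q_nu\|_{L^4}\lea K_m^{\frac23}K_{n-1}^{-\frac13}2^{-\frac n2}\le2^{-\frac n2}.
\]
These terms sum to $O(\varepsilon)$. For the other $n$, the terms $\cT(w,Q_nu)$ contribute
\[
\lea\sum_{n>n_0}(1+2^n/L)^{\frac14}2^{-\frac n2}\lea\varepsilon
\]
by \eqref{T}. The terms $\cR(w,Q_nu)$ vanish for $n\le m-4$. At most six remain, and each is $O(\varepsilon)$ by \eqref{R} and \eqref{n0}.
\end{proof}

\begin{proposition}\label{tri}
For $\alpha\ge\frac12$, we have $\|\cI(u_1\bar u_2u_3)\|_{X^\alpha}\lea_\alpha\varepsilon^2\prod_{j=1}^3\|u_j\|_{X^\alpha}$.
\end{proposition}

\begin{proof}
By density we may assume that the $u_j$ have finite degree. Normalize $\|u_j\|_{X^\alpha}=1$, and put $c_n=\sum_j\|Q_nu_j\|_{U_1}$. By Young's inequality, it suffices to show that
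\begin{equation}\label{block}
\|Q_m\cI(u_1\bar u_2u_3)\|_{U_1}\lea\varepsilon^2\sum_{n\ge m-2}c_n.
\end{equation}
We use \eqref{dual} and the Leibniz rule. Conjugations play no role, so by symmetry we need only bound $\iint(Zu_1)\bar u_2u_3\bar v$, where $v=Q_mv$ and $\|v\|_V\le1$. By Lemma~\ref{small}, the contribution of $Q_nu_1$ is at most
\[
\|ZQ_nu_1\cdot u_2\|_{L^2}\|v\,u_3\|_{L^2}\lea\varepsilon^2c_n.
\]
This settles the case $m\le2$. For $m\ge3$ it allows us to replace $u_1$ by $S_{m-2}u_1$.

The term in which all three factors carry $S_{m-2}$ vanishes, since $3K_{m-2}\le K_{m-1}$. What remains are the terms with $(u_2,u_3)$ replaced by $(Q_nu_2,u_3)$ or by $(S_{m-2}u_2,Q_nu_3)$, with $n\ge m-1$. For $j=2,3$, Lemma~\ref{small} gives
\[
\|Q_nu_j\cdot ZS_{m-2}u_1\|_{L^2}\lea\varepsilon K_{n-1}^{-1}c_nK_{m-2}\le\varepsilon c_n.
\]
The product of $v$ with the remaining factor is $O(\varepsilon)$ in $L^2$. This proves \eqref{block}.
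\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\alpha\ge\frac12$. For $I=[0,T)$ we have $\varepsilon^2R^2\le1/C_\alpha$. If $C_\alpha$ is large, Proposition~\ref{tri} shows that
\[
u\mapsto e^{it\Delta}u_0\mp i\,\cI(|u|^2u)
\]
is a contraction on a ball of radius $\sim R$ in $X^\alpha\cap C(I;H^{1,\alpha})$. This map is polynomial, so its fixed point depends analytically on $u_0$. Since $\varepsilon\to0$ as $|I|\to0$, the same estimate on short subintervals gives uniqueness in the whole space.

Now suppose that a $C^3$ solution map exists for some $\alpha\ge0$ and $T\le1$. Let $v=e^{it\Delta}f$. By Duhamel's formula, the third derivative of the map at $0$ in the direction $f$ is $\mp6i\,\cI(|v|^2v)$. Hence $\|\cI(|v|^2v)(T)\|_{H^{1,\alpha}}\lea\|f\|_{H^{1,\alpha}}^3$. Take $f$ from \eqref{lower} and pair with $v(T)$. We get
\[
TN^2\log N\,\|f\|_{L^2}^4\lea\|v\|_{L^4([0,T]\times\bS^4)}^4\lea N^2(\log N)^{2\alpha}\|f\|_{L^2}^4.
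\]
Letting $N\to\infty$ forces $\alpha\ge\frac12$.
\end{proof}

\section{Global regularity: Proof of Theorems \ref{thm4} and \ref{thm5}}\label{s:glob}

\subsection{An estimate at the energy level}
The next proposition trades the logarithm of the frequency for a logarithm of the amplitude. Its right side involves only the energy norm.

\begin{proposition}\label{amp}
Let $L=1/|I|\ge16$, and let $u$ have degree at most $K\le e^L$. Then
\[
\iint_{\{|u|>L^{1/4}\}}\frac{|w|^2|u|^2}{\log|u|}\,dx\,dt\lea\frac1{\log L}\|w\|_V^2\big(1+\|u\|_{U_1}^2\big).
\]
\end{proposition}

\begin{proof}
Let $\|w\|_V=1$ and $D=\|u\|_{U_1}$. We first show that
\begin{equation}\label{gain}
\iint|w|\,|\cR(w,u_M)|\lea M^{-\frac1{100}}D.
\end{equation}
Indeed, $\cR(w,u_M)=w'u_M$, where $w'$ is the sum of the $w_N$ with $N<(8M)^{3/2}$. By \eqref{full},
\[
\iint|w|^2|u_M|\le\|w\|_{L^2}\|wu_M\|_{L^2}\lea(1+\log M)^{\frac12}D.
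\]
By \eqref{LpV},
\[
\iint|w'|^2|u_M|\le\|w'\|_{L^{20/7}}^2\|u_M\|_{L^{10/3}}\lea(1+\log M)^{\frac34}M^{\frac{27}{40}}M^{-\frac7{10}}D.
\]
The last power of $M$ is $M^{-1/40}$ in total, so Cauchy--Schwarz gives \eqref{gain}.

The region of integration is covered by the sets
\[
\Omega_n=\{K_{n-1}^{1/100}<|u|\le K_n^{1/100}\},\qquad n>n_0,
\]
and $\log|u|\sim2^n$ on $\Omega_n$. We have $|wu|\le G_n+G_n'$, where
\[
G_n=|\cT(w,u)|+|\cR(w,S_nu)|,\qquad G_n'=\sum_{M>K_n}|\cR(w,u_M)|.
\]
At each point, either $|wu|\le2G_n$ or $|wu|\le2G_n'$. Hence on $\Omega_n$,
\[
|wu|^2\le4G_n^2+2K_n^{1/100}|w|G_n'.
\]
By \eqref{gain}, the last term has integral $O(D)$. Since $|I|\log K\le1$, \eqref{T} gives $\|\cT(w,u)\|_{L^2}\lea D$.

Put $c_m=\|Q_mu\|_{U_1}$. Then $\sum_mc_m^2\le D^2$, as one checks on atoms. By \eqref{R} and \eqref{n0},
\[
\|\cR(w,S_nu)\|_{L^2}\lea D+\varepsilon\sum_{n_0<m\le n}2^{\frac m2}c_m.
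\]
Altogether, by Young's inequality,
\[
\sum_{n>n_0}2^{-n}\iint_{\Omega_n}|wu|^2\lea2^{-n_0}(D+D^2)+\varepsilon^2\sum_n\Big(\sum_{m\le n}2^{\frac{m-n}2}c_m\Big)^2\lea\varepsilon^2(1+D^2).\qedhere
\]
\end{proof}

\subsection{Reduction to a bound on the time derivative}
The following facts apply in the settings of both theorems. Since $\cN'''$ is bounded, $|\cN^{(j)}(z)|\lea(1+|z|)^{3-j}$ for $0\le j\le3$. For $m\ge3$ there is a unique maximal solution in $H^m$, which continues as long as $\|u\|_{L^\infty}$ stays bounded. Moser's inequality and the Brezis--Gallou\"et inequality \cite{BG} read
\[
\|\cN(u)\|_{H^3}\lea(1+\|u\|_{L^\infty}^2)\|u\|_{H^3},\qquad\|u\|_{L^\infty}^2\lea1+\|u\|_{H^2}^2\log(e+\|u\|_{H^3}).
\]
By Gronwall's inequality, the solution therefore continues as long as its $H^2$ norm stays bounded.

Let $A$ be a bound for $\sup_t\|u(t)\|_{H^1}$. In Theorem~\ref{thm4} it is provided by the conservation laws, since $h\ge0$. We have $|\cN(z)|\le\gamma|z|^3+C_\gamma|z|$, for every $\gamma>0$ in Theorem~\ref{thm4} and for $\gamma=1$ in Theorem~\ref{thm5}. In both cases we may take $\gamma A^2$ small. As $\|u\|_{L^6}^3\lea A^2\|u\|_{H^2}$, the equation yields
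\begin{equation}\label{kato}
1+\|u(t)\|_{H^2}\sim1+\|u_t(t)\|_{L^2},
\end{equation}
with constants depending on $A$ and $h$. Following Kato \cite{Kato}, we estimate $u_t$.

Each of the functions $w=u_t$ and $w=Zu$ satisfies $|(i\partial_t+\Delta)w|\le|\cN'(u)||w|$. For $w=u$ this uses $\cN'(z)(iz)=i\cN(z)$. By \eqref{dual} and Cauchy--Schwarz, there is an absolute constant $\eta>0$ such that the bound
\begin{equation}\label{pot}
\iint|\cN'(u)|\,|v|^2\le\eta\|v\|_V^2\qquad\text{for all }v\in V
\end{equation}
on an interval starting at $t_0$ implies $\|w\|_{U_0}\le2\|w(t_0)\|_{L^2}$ on that interval.

\subsection{Proof of Theorem \ref{thm4}}
Let $Y_0$ be large, depending on $A$ and $h$. Suppose that $\|u_t(t_0)\|_{L^2}\le Y$, where $Y\ge Y_0$ is dyadic. Put
\[
K=Y^{16},\qquad L=\log K,\qquad I=[t_0,t_0+1/L).
\]
We claim that the solution exists on $\bar I$ and satisfies $\|u_t\|_{L^2}\le2Y$ there.

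Let $I'=[t_0,t')\subset I$, with $t'$ less than the maximal time. Assume that on $I'$,
\begin{equation}\label{boot}
\max_Z\|Zu\|_{U_0}\le3A,\qquad\|u_t\|_{U_0}\le3Y.
\end{equation}
These norms are finite and continuous in $t'$, because $e^{-it\Delta}w$ is $C^1$ in $L^2$ for $w=Zu$ and $w=u_t$. So \eqref{boot} holds for $t'$ near $t_0$. It suffices to derive \eqref{pot} on $I'$, since that improves the constant $3$ to $2$. Estimates on $I$ apply on $I'$ after extension by zero.

Write $u=u^\flat+u^\sharp$, where $u^\flat=P_{\le K}u$. By \eqref{kato} and \eqref{boot}, $\|u\|_{L^\infty H^2}\lea Y$. The Sobolev embeddings give
\[
\|\cN(u)\|_{H^{3/2}}\lea\|\cN(u)\|_{W^{2,8/5}}\lea1+\|u\|_{H^2}^3,
\]
so $\|u\|_{U_{3/2}}\lea Y^3$ by Duhamel's formula. Let $\|v\|_V=1$. By \eqref{full},
\begin{equation}\label{tail}
\|vu^\sharp\|_{L^2}\lea Y^3\sum_{M>K}(\log M)^{\frac12}M^{-\frac12}\lea Y^3K^{-\frac14}=Y^{-1}.
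\end{equation}

Let $\Psi(r)=\sup_{|z|\le2r}|\cN'(z)|$. Comparing $|u^\flat|$ with $|u^\sharp|$, we see that
\[
|\cN'(u)|\lea1+|u^\sharp|^2+\Psi(|u^\flat|).
\]
Where $|u^\flat|\le L^{1/4}$, we have $\Psi(|u^\flat|)\lea L^{1/2}$. Elsewhere we use $|u^\flat|\lea AK$, which gives $\log\log|u^\flat|\lea\log L$. There \eqref{growth} implies
\[
\Psi(|u^\flat|)\le\delta(L)\log L\,\frac{|u^\flat|^2}{\log|u^\flat|},\qquad\text{where }\delta(L)\to0\text{ as }L\to\infty.
\]
Proposition~\ref{amp}, \eqref{boot} and \eqref{tail} now give
\[
\iint|\cN'(u)|\,|v|^2\lea L^{-\frac12}+Y^{-2}+\delta(L)(1+A^2).
\]
This is at most $\eta$ if $Y_0$ is large, and the claim follows.

Start from a dyadic $Y\ge\max(Y_0,\|u_t(0)\|_{L^2})$ and iterate. We obtain $\|u_t\|_{L^2}\le2^jY$ up to the time
\[
t_j=\sum_{i=0}^{j-1}\frac1{16\log(2^iY)}\ge c\log j-C.
\]
Since $t_j\to\infty$, the solution is global forward in time, and \eqref{kato} gives the stated bound. Negative times follow by time reversal. \qed

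\subsection{Proof of Theorem \ref{thm5}}
Repeat the preceding argument with $K=Y^{16}$ and $L=K^{C_1A^2}$, where $C_1$ is a large absolute constant. The bound \eqref{tail} is unchanged. We now have $\kappa_I(K)\le1+(C_1A^2)^{-1}$. Hence \eqref{full} and \eqref{boot} give, for $\|v\|_V=1$,
\[
\iint|u|^2|v|^2\lea\kappa_I(K)A^2+Y^{-2}\le A^2+C_1^{-1}+Y^{-2}.
\]
So \eqref{pot} holds if $C_1$ and $Y_0$ are large and $A_0$ is small. It follows that
\[
T-t_0\ge Y^{-16C_1A^2}
\]
for every dyadic $Y\ge\max(Y_0,\|u_t(t_0)\|_{L^2})$. For $t_0$ close to $T$, this and \eqref{kato} prove the theorem with $c=1/(32C_1)$. \qed

\section{Open problems}\label{s:open}

The two bounds in Theorem~\ref{thm1} match on intervals of fixed length. For shorter intervals we expect the following analogue of the estimate of Herr and Kwak \cite{HK24}.

\begin{conj}\label{conj}
For every interval $I$ with $|I|\le1$,
\[
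\int_I\Big|\sum_{1\le n\le N}a_ne(n^2s)\Big|^4ds\lea(1+|I|\log N)\|a\|^4.
\]
\end{conj}

This is the only missing ingredient for the cubic equation with small energy. It would allow us to replace $\kappa_I(K)$ by $1+|I|\log K$ in \eqref{R}, while \eqref{T} already has the required form. The proof of Theorem~\ref{thm5} could then be run with $L=\log K$. As in the proof of Theorem~\ref{thm4}, every smooth solution of \eqref{cubic} with small $H^1$ norm would be global.

For large defocusing data one would also need an inverse theorem on intervals of length $o(1/\log N)$, showing that a substantial $L^4$ norm comes only from concentration at the Euclidean scale.

\end{document}
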